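\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[dvipsnames]{xcolor}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Robl}{R^{\mathrm{obl}}}
\newcommand{\Rad}{R^{\mathrm{ad}}}
\newcommand{\why}[1]{\textcolor{gray}{\text{#1}}}

\title{Tails of Optimal Perturbations in Adversarial Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that follow-the-perturbed-leader can have regret $O(\sqrt{KT})$ in the adversarial $K$-armed bandit problem only if its perturbation $Z$ satisfies
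$$\liminf_{x\to\infty}\Pro(Z>2x\,|\,Z>x)>0.$$
Of the three extreme value types this leaves only the Fr\'echet type, as conjectured by Kim and Tewari. Against adaptive adversaries we show that $\E[Z-x\,|\,Z>x]\asymp x$ is necessary for optimal regret, and that under mild regularity assumptions it is also sufficient.
\end{abstract}

\section{Introduction}

In each of $T$ rounds an adversary assigns losses $\ell_{t,i}\in[0,1]$ to the arms $i=0,\dots,K-1$, and a learner plays an arm $I_t$ and sees only $\ell_{t,I_t}$. The learner's \emph{regret} is $\max_i\E\sum_{t}(\ell_{t,I_t}-\ell_{t,i})$.
Given a real random variable $Z$, the algorithm \emph{follow-the-perturbed-leader} (FTPL) keeps a vector $L_t$ of loss estimates, starting from $L_1=0$. In round $t$ it picks a scale $\sigma_t>0$ (the inverse of the learning rate), draws independent copies $Z_{t,i}$ of $Z$, and sets
\begin{equation}\label{eq: alg}
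I_t\in\arg\max_i\big(\sigma_tZ_{t,i}-L_{t,i}\big),\qquad L_{t+1,i}=L_{t,i}+\ell_{t,i}\,W_t\,\ind\{I_t=i\}.
\end{equation}
Ties may be broken by any rule. Writing $p_{t,i}$ for the probability that $I_t=i$ given the past, the weight $W_t$ is either $1/p_{t,I_t}$ (importance weighting) or a geometric variable with this mean (geometric resampling \cite{NB}).

When $T\ge K$, every algorithm has worst-case regret at least $\frac1{20}\sqrt{KT}$ \cite[Theorem 5.1]{ACFS}. For Gumbel $Z$, FTPL is the Exp3 algorithm and has regret $O(\sqrt{KT\log K})$, while for Fr\'echet $Z$ of index $2$ it attains the optimal order $\sqrt{KT}$ \cite{HIT}. Which property of $Z$ makes the difference? Kim and Tewari \cite{KT} conjectured that a perturbation with optimal regret {\bf must} be of Fr\'echet type.

To state our answer, put $\Fb(x)=\Pro(Z>x)$. Say that $Z$ has a \emph{doubling tail} if $\Fb>0$ everywhere and $\liminf_{x\to\infty}\Fb(2x)/\Fb(x)>0$. Let $\Robl(K,T)$ be the worst regret of \eqref{eq: alg} over loss sequences fixed in advance (an \emph{oblivious} adversary), minimized over all rules for choosing $\sigma_t$. Such a rule may depend on $K$, on $T$ and on everything the learner has seen.

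\begin{thm}\label{thm: main}
Let $Z$ be any real random variable whose tail is not doubling. Then for every integer $M\ge1$ there are infinitely many $K$ such that
\[
\Robl(K,T)\ge \frac{T}{400}\qquad\text{for } T=MK.
\]
In particular, if $\Robl(K,T)\le C\sqrt{KT}$ for some $C$ and all $K,T$, then $Z$ has a doubling tail.
\end{thm}

A law in the Weibull or Gumbel domain of attraction is bounded above or satisfies $\Fb(2x)/\Fb(x)\to0$ (see \cite[Section 3.3]{EKM}). Hence an optimal perturbation which belongs to one of the three extreme value types is of Fr\'echet type, which confirms the conjecture. One cannot go further and conclude that $Z$ belongs to some type: in Section~\ref{sec: long} we exhibit an optimal perturbation whose tail is not regularly varying.

Theorem~\ref{thm: main} exposes a light tail at horizons which are large multiples of $K$. In Section~\ref{sec: long} we treat all horizons, against an adaptive adversary, and characterize the optimal perturbations. Earlier work is discussed in Section~\ref{sec: disc}, a consequence for Exp3 in Section~\ref{sec: appl}, and the proofs are outlined in Section~\ref{sec: idea}.

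\subsection{Long horizons and a characterization}\label{sec: long}

An \emph{adaptive} adversary chooses $\ell_t$ as a function of the past, that is, of the arms played and the weights used before round $t$. (Under importance weighting the weights are determined by the arms played.) Let $\Rad(K,T)$ be the worst regret of \eqref{eq: alg} over adaptive adversaries, minimized over deterministic sequences $\sigma_1,\dots,\sigma_T$. Clearly $\Robl\le\Rad$.

Denote the upper quantiles and the mean excess function of $Z$ by
\[
b(k)=\inf\{x:\ \Fb(x)\le 1/k\}\quad(k>1),\qquad e(x)=\E[Z-x\,|\,Z>x].
\]
We write $e(x)\asymp x$ if $\Fb>0$ and $e(x)/x$ stays between two positive finite constants for all large $x$. For independent copies $Z_0,Z_1,\dots$ of $Z$ put
\[
s_K=b(32K)-b(K/32),\qquad \xi_K=\Big(\max_{1\le j\le K/2}Z_j-Z_0\Big)^+ .
\]

\begin{thm}\label{thm: lower}
There is an absolute constant $c>0$ such that for every $Z$ and all $T\ge K\ge64$,
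\begin{equation}\label{eq: lower}
\Rad(K,T)^2\ \ge\ c\,KT\;\E\min\Big(\frac{\xi_K}{s_K},\,\sqrt{\frac TK}\,\Big),
\end{equation}
where $\xi_K/s_K=\infty$ if $s_K=0$. Consequently, if
\begin{equation}\label{eq: asym}
\sup_{K\ge 2}\ \liminf_{T\to\infty}\frac{\Rad(K,T)}{\sqrt{KT}}<\infty,
\end{equation}
then $\E|Z|<\infty$ and $e(x)\asymp x$.
\end{thm}

In the other direction we prove the following.

\begin{thm}\label{thm: upper}
Suppose that $e(x)\asymp x$, that $Z$ has a density $f$, and that for some $C_0$,
\begin{equation}\label{eq: reg}
f(x)\le C_0\,\frac{\Fb(x)}{\max(x,1)}\quad(x\in\mathbb R),\qquad\quad \Pro(Z<-x)\le C_0\,\Fb(x)\quad(x\ge1).
\end{equation}
Then FTPL with $\sigma_t=\sqrt{Kt}/\max(b(K),1)$ has regret at most $C\sqrt{KT}$ against every adaptive adversary, for all $K\ge2$ and $T\ge1$. The constant $C$ depends only on the law of $Z$.
\end{thm}

\begin{cor}\label{cor: iff}
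Let $Z$ have a bounded, eventually non-increasing density, and let $\Pro(Z<-x)=O(\Fb(x))$ as $x\to\infty$. Then the following are equivalent:
\[
\text{\emph{(a)} }\ \Rad(K,T)=O(\sqrt{KT}),\qquad \text{\emph{(b)} condition \eqref{eq: asym}},\qquad \text{\emph{(c)} }\ e(x)\asymp x.
\]
\end{cor}

By Karamata's theorem, a law of Fr\'echet type with index $\alpha$ satisfies (c) exactly when $\alpha>1$. For instance, Student's distribution with $\alpha$ degrees of freedom satisfies (a) if and only if $\alpha>1$. The law with tail
\[
\Fb(x)=\frac{2+\sin\log x}{2x^3},\qquad x\ge1,
\]
has a bounded density which decreases on $[1,\infty)$, and satisfies (c). It is thus optimal, although $\Fb(2x)/\Fb(x)$ has no limit and so the law lies in no domain of attraction.

We do not know whether adaptivity is needed when $K$ is fixed and $T\to\infty$, and we expect that it is not.

\begin{conj}
If $\ \sup_K\liminf_{T\to\infty}\Robl(K,T)/\sqrt{KT}<\infty$, then $Z$ has a doubling tail.
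\end{conj}

\subsection{Hazard rates and extreme value types}\label{sec: disc}

FTPL goes back to Hannan \cite{H} and to Kalai and Vempala \cite{KV}. For bandits, Abernethy, Lee and Tewari \cite{ALT} bounded its regret in terms of the hazard rate of $Z$, and obtained $O(\sqrt{KT\log K})$ for several classical laws. Li and Tewari \cite{LT} extended the analysis to Gaussian and bounded perturbations. Kim and Tewari \cite{KT} showed that, for the laws considered in \cite{ALT}, the logarithm cannot be removed from that upper bound by sharper estimates of expected maxima, and this led them to their conjecture. They phrase the problem in terms of rewards. We estimate losses, as do \cite{ALT,LT} and the later works below.

Subsequent progress concerned sufficient conditions. Honda, Ito and Tsuchiya \cite{HIT} proved optimality of the Fr\'echet law of index $2$. Lee, Honda, Ito and Oh \cite{LHIO1} covered a class of non-negative laws with regularly varying tails of index $\alpha>1$. They assume, among other things, that $b(k)\asymp k^{1/\alpha}$ and that $f/(1-\Fb)$ is monotone, and they leave necessary conditions for future work. In \cite{LHIO2} they allowed a left tail whose index is at least $\alpha+2$, and treated symmetric laws of index $2$ when $K=2$. History-dependent scales for Pareto perturbations were studied in \cite{LHIK}.

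To our knowledge, Theorems~\ref{thm: main} and~\ref{thm: lower} are the first results in the direction conjectured in \cite{KT}. Theorem~\ref{thm: upper} dispenses with regular variation and monotonicity, and allows symmetric laws for every $K$. The works \cite{HIT,LHIO1,LHIO2,LHIK} also obtain logarithmic regret for stochastic losses, which we do not address.

\subsection{An application to Exp3}\label{sec: appl}

For Gumbel $Z$ and importance weighting, \eqref{eq: alg} is Exp3 in the form $p_{t,i}\propto\exp(-L_{t,i}/\sigma_t)$. With a suitable constant scale its regret is at most $\sqrt{2KT\log K}$ \cite[Theorem 3.1]{BC}. Here $b(k)=\log k+O(1)$, so $s_K=O(1)$, while $\xi_K\ge c\log K$ with probability at least $\frac14$ when $K$ is large. Theorem~\ref{thm: lower} therefore gives
\[
\Rad(K,T)\asymp\sqrt{KT\log K}\qquad\text{for large $K$ and all } T\ge K\log^2K .
\]
No schedule of learning rates removes the logarithm from Exp3. The same lower bound holds for Gaussian, exponential, Laplace and Weibull perturbations, since for all of them $s_K=O(b(K)/\log K)$. Tight lower bounds for exponential weights under full information are due to Gravin, Peres and Sivan \cite{GPS}.

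\subsection{Main ideas and outline}\label{sec: idea}

The lower bounds compare two features of the quantile function at level $K$: the \emph{height} $b(K)$, and the \emph{width} $b(AK)-b(K/A)$, where $A$ is a constant. Whatever the law of $Z$, nearly all the arms which are played with probability of order $1/K$ have their estimates in a window of length $\sigma_t$ times the width (Lemma~\ref{lem: band}). Sampling noise scatters the estimates, so this window cannot be short. But the learner can single out the best arm only if $\sigma_t$ times the height is not too large. Small regret thus forces the width to be at least a constant fraction of the height.

This is a difference inequality for the inverse of the log-tail $-\log\Fb$, and iterating it yields a doubling tail (Lemma~\ref{lem: iterate}). Iteration of a difference inequality for this inverse is also used by Feldheim and Feldheim \cite{FF}, there to show that a support is bounded. The three theorems are proved as follows.
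\begin{itemize}
\item (Oblivious adversary) We use a single instance with i.i.d.\ losses. To keep pace with the best arm, the estimates of the other arms must make long jumps, and the randomness of the losses keeps them from landing close together.
\item (Long horizons) The adversary charges only the arms which are likely to be played. Noise keeps pushing arms out of the window, and the time they spend outside is regret.
\item (Upper bound) We use the smoothed potential of \cite{ALT}, and bound the stability of each arm in terms of its rank, as in \cite{HIT,LHIO1}. What is new is a proof of the rank bound which needs only two-sided polynomial estimates on the tail.
\end{itemize}
Theorem~\ref{thm: main} is proved in Section~\ref{sec: main}, Theorem~\ref{thm: lower} in Section~\ref{sec: lower}, and Theorem~\ref{thm: upper} and Corollary~\ref{cor: iff} in Section~\ref{sec: upper}.


\section{Proof of Theorem~\ref{thm: main}: oblivious adversary}\label{sec: main}

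Section~\ref{sec: prel} collects tools which are used again later, and reduces the theorem to an inequality between quantiles. In Sections~\ref{sec: play} and~\ref{sec: apart} we study FTPL on one instance, and in Section~\ref{sec: quant} we deduce that inequality.

\subsection{Preliminaries}\label{sec: prel}

{\bf Basic notation.}
By the definition of $b$,
\begin{equation}\label{eq: b}
\Fb(b(k))\le \frac1k\le\Pro(Z\ge b(k)),\qquad\quad \Fb(x)>\frac1k\ \text{ for } x<b(k).
\end{equation}
Given the past and the event $I_t=i$, the weight $W_t$ is independent of $\ell_t$ and satisfies
\begin{equation}\label{eq: W}
W_t\ge1,\qquad \E W_t=\frac1{p_{t,i}},\qquad \E W_t^2\le\frac{2}{p_{t,i}^2}.
\end{equation}
We use nothing else about the weights. Put $\hat\ell_{t,i}=L_{t+1,i}-L_{t,i}$. Given the past and $\ell_t$, its mean is $\ell_{t,i}\ind\{p_{t,i}>0\}\le1$.

\begin{obs}\label{obs: leader}
If $p_{t,i}>\frac12$, then $L_{t,i}\le L_{t,j}$ for all $j$.
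\end{obs}
\begin{proof}
If $L_{t,j}<L_{t,i}$, then $I_t=i$ requires $Z_{t,i}>Z_{t,j}$, which has probability at most $\frac12$.
\end{proof}

\medskip
{\bf The window of likely arms.}
The next lemma holds for every law, with or without atoms.

\begin{lem}\label{lem: band}
Let $H\ge1$, $\gamma\in(0,1)$, $\lambda=\log(4H/\gamma)$ and $K>A\ge\max(2H,2\lambda/\gamma)$. In any round, one can delete at most $\gamma K$ arms from $\{i:\ p_{t,i}\ge 1/(HK)\}$ so that every two remaining arms satisfy
\[
|L_{t,i}-L_{t,j}|\le\sigma_t\big(b(AK)-b(K/A)\big).
\]
\end{lem}
\begin{proof}
We omit the index $t$. The function $w\mapsto\sum_i\Fb(L_i/\sigma+w)$ is right-continuous and non-increasing, and goes from $K>\lambda$ to $0$. Let $w$ be the first point at which it is at most $\lambda$, and put $y_i=L_i/\sigma+w$. Then
\[
\sum_i\Fb(y_i)\le\lambda\le\sum_i\Pro(Z\ge y_i).
\]
It suffices to delete the arms for which $y_i\notin[b(K/A),b(AK)]$.

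An arm with $y_i<b(K/A)$ has $\Fb(y_i)>A/K$, so there are at most $\lambda K/A\le\gamma K/2$ such arms.

Next, the event $E=\{Z_i<y_i\text{ for all }i\}$ has probability at most $\exp(-\lambda)$. The arm played maximizes $Z_i-y_i$, so outside $E$ it satisfies $Z_i\ge y_i$. Therefore, if $y_i>b(AK)$, then
\[
p_i\le\Pro(Z\ge y_i)+\Pro(E,\,I=i)\le\frac1{2HK}+\Pro(E,\,I=i).
\]
If also $p_i\ge1/(HK)$, then $\Pro(E,\,I=i)\ge1/(2HK)$. These events are disjoint, so the number of such arms is at most $2HK\exp(-\lambda)=\gamma K/2$.
\end{proof}

\medskip
{\bf Reduction to a quantile inequality.}
For $A>1$ and $\kappa>0$, consider the condition
\begin{equation}\label{eq: quant}
b(AK)>b(K/A)\qquad\text{and}\qquad b(AK)-b(K/A)\ge\kappa\big(b(K/A)-b(4)\big).
\end{equation}

\begin{lem}\label{lem: iterate}
If \eqref{eq: quant} holds for all large integers $K$, then $Z$ has a doubling tail.
\end{lem}
\begin{proof}
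The function $h(k)=b(k)-b(4)$ is non-decreasing, and is positive for large $k$ by the first part of \eqref{eq: quant}. For large real $k$, apply the second part with $K=\lceil Ak\rceil\le2Ak$ to get
\[
h(2A^2k)\ge h(AK)\ge(1+\kappa)h(K/A)\ge(1+\kappa)h(k).
\]
Iterating, we see that $b(k)\to\infty$, so that $\Fb>0$, and that there is $D$ with $b(Dk)\ge2b(k)$ for all large $k$. For large $x$ take $k=2/\Fb(x)$. By \eqref{eq: b} we have $x<b(k)$. Hence $2x<b(Dk)$, and $\Fb(2x)>1/(Dk)=\Fb(x)/(2D)$.
\end{proof}

The first assertion of Theorem~\ref{thm: main} follows from Lemma~\ref{lem: iterate} and the next proposition. The second follows from the first by taking $M>(400C)^2$.

\begin{prop}\label{prop: main}
For every integer $M\ge1$ there are $A>1$ and $\kappa>0$ such that \eqref{eq: quant} holds whenever $K>4A$ and $\Robl(K,MK)<MK/400$.
\end{prop}

\subsection{Many arms remain in play}\label{sec: play}

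Fix $M$, and let $A\ge200$ be admissible in Lemma~\ref{lem: band} for $H=8M$ and $\gamma=\frac1{100}$. Let $K>4A$, and write $T=MK$, $m=K-1$ and $\ep=\frac1{100}$. Fix a rule for the scales whose regret is less than $T/400$ on every loss sequence. We run it on the following random sequence, drawn in advance:
\[
\ell_{t,0}=\tfrac12,\qquad \ell_{t,j}\ \text{ i.i.d.\ uniform on }\big[\tfrac34,1\big]\quad(1\le j\le m).
\]
Let $N$ be the number of rounds with $I_t\ne0$. Each of them costs at least $\frac14$ relative to arm $0$, so
\begin{equation}\label{eq: N}
\E N\le\ep T .
\end{equation}
Call a round $t\le T$ \emph{good} if $p_{t,0}>\frac12$ and $L_{t,0}>\ep T$. By Observation~\ref{obs: leader},
\begin{equation}\label{eq: good}
L_{t,j}\ge L_{t,0}>\ep T\qquad\text{for every good round $t$ and every $j$.}
\end{equation}
Let $S_t=\{j\ge1:\ p_{t,j}\ge1/(8T)\}$.

\begin{lem}\label{lem: play}
$\displaystyle\E\sum_{t\ \mathrm{good}}|S_t|\ge\frac{mT}{16}$.
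\end{lem}
\begin{proof}
Let $B$ be the number of rounds which are not good. The expected number of rounds with $p_{t,0}\le\frac12$ is at most $2\,\E\sum_t(1-p_{t,0})=2\,\E N$. Each play of arm $0$ adds at least $\frac12$ to its estimate, so at most $2\ep T+N+1$ rounds have $L_{t,0}\le\ep T$. By \eqref{eq: N}, $\E B\le5\ep T+1\le6\ep T$.

By Markov's inequality, $B+N\le T/4$ with probability at least $1-28\ep=0.72$. On this event the last good round $t$ satisfies $t\ge T-B$, and so by \eqref{eq: good}, for every $j$,
\[
L_{T+1,j}\ge L_{t,0}\ge\tfrac12(t-1-N)\ge T/4 .
\]
Fix $j\ge1$. The probability that $j$ is ever played in a round with $j\notin S_t$ is at most $\frac18$. Hence $\sum_t\hat\ell_{t,j}\ind\{j\in S_t\}\ge T/4$ with probability at least $\frac12$. As $S_t$ is determined by the past,
\[
\E\sum_t\ind\{j\in S_t\}\ge\E\sum_t\hat\ell_{t,j}\ind\{j\in S_t\}\ge\frac T8 .
\]
Discarding the rounds which are not good leaves at least $T/8-6\ep T\ge T/16$. It remains to sum over $j$.
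\end{proof}

\subsection{Estimates stay apart}\label{sec: apart}

Put $Q=200M$ and $\theta=10^{-4}/(32Q)$. Call an arm $j\ge1$ \emph{tame} if it is played at most $Q$ times and $L_{T+1,j}\le QT$. Let $U$ be the number of arms $j\ge1$ which are not tame. By \eqref{eq: N} and Markov's inequality,
\begin{equation}\label{eq: tame}
\E U\le\frac{\ep MK}{Q}+\frac mQ\le\frac m{100}.
\end{equation}

\begin{lem}\label{lem: apart}
There is a random set $\mathcal P$ of ordered pairs of arms with $\E|\mathcal P|\le10^{-4}m^2$ such that, if $i\ne j$ are tame, $(i,j)\notin\mathcal P$ and $t$ is good, then
\[
|L_{t,i}-L_{t,j}|\ge\theta^{2Q}\ep T/Q .
\]
\end{lem}
\begin{proof}
Fix distinct $i,j\ge1$ and put $X_t=L_{t,i}-L_{t,j}$. This process moves only when $i$ or $j$ is played. Call such a play, at time $t$, a \emph{near miss} if
\[
|X_{t+1}|<\theta\max(|X_t|,W_t).
\]
Condition on the past, on $I_t\in\{i,j\}$ and on $W_t$. Then $X_{t+1}=X_t\pm W_t\,\ell_{t,I_t}$ is uniform on an interval of length $W_t/4$. If $W_t\le|X_t|/2$, then $|X_{t+1}|\ge|X_t|/2$ and there is no near miss. Otherwise a near miss requires $|X_{t+1}|<2\theta W_t$, which has probability at most $16\theta$.

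Put $(i,j)$ in $\mathcal P$ if one of the first $2Q$ plays of $i$ or $j$ is a near miss. This has probability at most $32Q\theta=10^{-4}$, which gives the bound on $\E|\mathcal P|$.

Now let $i,j,t$ be as in the statement. The two arms are played at most $2Q$ times in all, with no near miss. By \eqref{eq: good}, one of the at most $Q$ plays of $i$ before round $t$ had weight at least $\ep T/Q$. Right after that play $|X|\ge\theta\ep T/Q$. Each later play multiplies $|X|$ by at least $\theta$, and there are fewer than $2Q$ of them.
\end{proof}

\subsection{The quantile inequality}\label{sec: quant}

\begin{proof}[Proof of Proposition~\ref{prop: main}]
By Lemmas~\ref{lem: play} and~\ref{lem: apart}, \eqref{eq: tame} and Jensen's inequality,
\[
\E\Big[\frac1T\sum_{t\ \mathrm{good}}|S_t|-U-\sqrt{|\mathcal P|}\Big]\ge\frac m{16}-\frac m{100}-\frac m{100}>\frac m{25}.
\]
Hence we may fix an outcome and a good round $t$ for which $|S_t|-U-\sqrt{|\mathcal P|}\ge m/25$. Delete from $S_t$ the arms which are not tame, as well as the at most $K/100\le m/50$ arms given by Lemma~\ref{lem: band}. The remaining set $J$ satisfies
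\[
|J|\ge\sqrt{|\mathcal P|}+\frac m{50}\ge\max\Big(\sqrt{|\mathcal P|}+2,\ \frac K{100}\Big).
\]
In particular $J$ contains distinct arms $i,j$ with $(i,j)\notin\mathcal P$. Comparing Lemmas~\ref{lem: band} and~\ref{lem: apart} for this pair gives
\begin{equation}\label{eq: width}
\sigma_t\big(b(AK)-b(K/A)\big)\ge\theta^{2Q}\ep T/Q>0 .
\end{equation}

On the other hand, we claim that
\begin{equation}\label{eq: height}
\sigma_t\big(b(K/A)-b(4)\big)\le QT .
\end{equation}
Keep $L_t$, $\sigma_t$ and $J$ fixed, and draw fresh perturbations $Z_0,\dots,Z_m$. By \eqref{eq: b} and since $A\ge200$, the event
\[
\Big\{Z_0\le b(4),\quad \max_{j\in J}Z_j\ge b(K/A)\Big\}
\]
has probability at least $\frac34\big(1-\exp(-A|J|/K)\big)\ge\frac34\big(1-\exp(-2)\big)>\frac12$. If \eqref{eq: height} fails, then on this event some $j\in J$ satisfies $\sigma_t(Z_j-Z_0)>QT\ge L_{t,j}-L_{t,0}$, so that arm $0$ is not played. This contradicts $p_{t,0}>\frac12$.

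Together, \eqref{eq: width} and \eqref{eq: height} give \eqref{eq: quant} with $\kappa=\theta^{2Q}\ep/Q^2$.
\end{proof}


\section{Proof of Theorem~\ref{thm: lower}: long horizons}\label{sec: lower}

Fix $T\ge K\ge64$ and a deterministic sequence $\sigma_1,\dots,\sigma_T$, and let $R$ be its worst regret over adaptive adversaries. Recall that
\begin{equation}\label{eq: minimax}
R\ge\tfrac1{20}\sqrt{KT}.
\end{equation}
Let $\sigma$ be a median of the sequence, so that at least $T/2$ of its terms are at most $\sigma$ and at least $T/2$ are at least $\sigma$. A round in which all losses are zero changes neither $L_t$ nor the regret, so the adversary may restrict the game to either group of rounds. We treat the first group in Section~\ref{sec: small} and the second in Section~\ref{sec: large}, and combine the bounds in Section~\ref{sec: comb}.

\subsection{Small scales}\label{sec: small}

\begin{prop}\label{prop: small}
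$R\ge\dfrac{c_1KT}{\sigma s_K+K}$ for an absolute constant $c_1>0$.
\end{prop}
\begin{proof}
Restrict the game to the rounds with $\sigma_t\le\sigma$ and number them $1,\dots,n$, where $T/2\le n\le T$. The adversary, who can compute $p_t$ from the past, sets
\[
\ell_{t,i}=\ind\big\{p_{t,i}\ge1/(2K)\big\}.
\]
Call arm $i$ \emph{idle} in round $t$ if $\ell_{t,i}=0$. Let $\beta_t$ be the fraction of idle arms, and put $B=\E\sum_t\beta_t$. Comparing the learner with a uniformly chosen arm, we get
\begin{equation}\label{eq: idle}
R\ge\E\sum_t\sum_i\Big(p_{t,i}-\frac1K\Big)\ell_{t,i}=\E\sum_t\sum_{i\ \mathrm{idle}}\Big(\frac1K-p_{t,i}\Big)\ge\frac B2 .
\end{equation}

To bound $B$ from below, let $\delta=\sigma s_K+K$ and $\psi(x)=\sqrt{x^2+\delta^2}-\delta$, and measure the spread of the estimates by
\[
\Psi_t=\frac1{K^2}\sum_{i,j}\psi(L_{t,i}-L_{t,j}).
\]
The function $\psi$ is convex, $|\psi'|\le1$, $0\le\psi(x)\le|x|$, and $\psi''\ge1/(12\delta)$ on $[-2\delta,2\delta]$. By Taylor's formula, for all $x$ and $y$,
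\begin{equation}\label{eq: taylor}
\psi(x+y)-\psi(x)\ge\psi'(x)\,y+\frac{\ind\{|x|\le\delta\}}{24}\,\min\Big(\frac{y^2}{\delta},|y|\Big).
\end{equation}
We apply this with $x=L_{t,i}-L_{t,j}$ and $y=\hat\ell_{t,i}-\hat\ell_{t,j}$, and take expectations given the past. The mean of $y$ is $\ell_{t,i}-\ell_{t,j}$, so the linear terms contribute at least $-2\beta_t$ to the increment of $\Psi$.

Suppose that $\beta_t\le\frac14$. Fewer than $K/4$ arms have $p_{t,i}>4/K$. Lemma~\ref{lem: band} applies with $H=2$, $\gamma=\frac14$ and $A=32$. It therefore leaves a set $J$ of at least $K/4$ arms which are not idle, have $p_{t,i}\le4/K$, and have estimates within $\delta$ of each other. Let $i\ne j$ be in $J$. By \eqref{eq: W} and the Paley--Zygmund inequality, with probability at least $p_{t,i}/8$ arm $i$ is played and $y=W_t\ge1/(2p_{t,i})$. Since $\delta\ge K$, the mean of $\min(y^2/\delta,|y|)$ is at least
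\[
\frac1{16}\min\Big(\frac1{2p_{t,i}\delta},1\Big)\ge\frac{K}{128\,\delta}.
\]
There are at least $K^2/32$ such ordered pairs. Thus, for an absolute constant $c_0\in(0,\frac14)$, the conditional mean of $\Psi_{t+1}-\Psi_t$ is at least
\[
\frac{c_0K}{\delta}\,\ind\{\beta_t\le\tfrac14\}-2\beta_t\ \ge\ \frac{c_0K}{\delta}-3\beta_t .
\]
As $\Psi_1=0$, summation gives $\E\Psi_{n+1}\ge c_0Kn/\delta-3B$.

For an upper bound, note that $n-L_{n+1,i}$ is the number of rounds in which $i$ was idle, plus the martingale $\sum_t(\ell_{t,i}-\hat\ell_{t,i})$. By \eqref{eq: W} and the choice of losses, this martingale has variance at most $4Kn$. Hence
\[
\E\Psi_{n+1}\le\frac2K\sum_i\E|L_{n+1,i}-n|\le2B+4\sqrt{Kn}.
\]
Combining the two bounds with \eqref{eq: idle} and \eqref{eq: minimax}, we obtain $c_0Kn/\delta\le5B+4\sqrt{KT}\le90R$.
\end{proof}

\subsection{Large scales}\label{sec: large}

\begin{prop}\label{prop: large}
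$R\ge\frac18\,\E\min(\sigma\xi_K,T)$.
\end{prop}
\begin{proof}
Restrict the game to the $n\ge T/2$ rounds with $\sigma_t\ge\sigma$. Give arm $0$ loss $0$ and every other arm loss $1$. After $u$ of these rounds the estimate of arm $0$ is $0$, and each other estimate exceeds $4u$ with probability at most $\frac14$. So with probability at least $\frac12$ there are $\lfloor K/2\rfloor$ arms $j\ge1$ whose estimates are at most $4u$. In that case arm $0$ is not played in the next round with probability at least $\Pro(\sigma\xi_K>4u)$. Therefore
\[
R\ge\frac12\sum_{u=0}^{n-1}\Pro(\sigma\xi_K>4u)\ge\frac12\int_0^n\Pro(\sigma\xi_K>4u)\,du=\frac18\,\E\min(\sigma\xi_K,4n).\qedhere
\]
\end{proof}

\subsection{Combining the bounds}\label{sec: comb}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Let $V$ be the expectation in \eqref{eq: lower}. We show that $R^2\ge cKTV$ in each of three cases.
\begin{itemize}
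\item If $\sigma s_K\le K$, then $R\ge c_1T/2$ by Proposition~\ref{prop: small}, while $KTV\le T^2$.
\item If $K<\sigma s_K\le\sqrt{KT}$, then $R\ge c_1KT/(2\sigma s_K)$ by Proposition~\ref{prop: small}, and $R\ge\sigma s_KV/8$ by Proposition~\ref{prop: large}. Multiply these bounds.
\item If $\sigma s_K>\sqrt{KT}$, then $R\ge\sqrt{KT}\,V/8$ by Proposition~\ref{prop: large}. Multiply this by \eqref{eq: minimax}.
\end{itemize}
This proves \eqref{eq: lower}.

Now assume \eqref{eq: asym}. Letting $T\to\infty$ in \eqref{eq: lower}, we find a constant $C$ such that
\begin{equation}\label{eq: xi}
s_K>0\qquad\text{and}\qquad\E\xi_K\le Cs_K\qquad\text{for all }K\ge64 .
\end{equation}
Adding a constant to $Z$ affects neither the algorithm nor the conclusion, so we may assume that $b(2)=0$. Then $\Pro(Z\le0)$ and $\Pro(Z\ge0)$ are both at least $\frac12$. It follows that $\E\xi_K\ge\frac12\E Z^+$ and $\E\xi_K\ge\frac12\E Z^-$, so $\E|Z|<\infty$.

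By \eqref{eq: b} we have $\Pro(\xi_K\ge b(K/32))\ge\frac14$. Hence \eqref{eq: xi} gives $s_K\ge b(K/32)/(4C)$. As $b(4)\ge0$, condition \eqref{eq: quant} holds with $A=32$, and by Lemma~\ref{lem: iterate} the tail is doubling. In particular $e(x)\ge x\Fb(2x)/\Fb(x)$ is at least a constant multiple of $x$ for large $x$.

For the reverse bound let $x$ be large, and put $K=\lfloor1/(32\Fb(x))\rfloor$ and $k=\lfloor K/2\rfloor$. Then $s_K\le b(32K)\le x$, and $1/100\le k\Fb(x)\le1$. Thus
\[
Cx\ge\E\xi_K\ge\frac12\int_x^\infty\Big(1-\big(1-\Fb(y)\big)^k\Big)dy\ge\frac k4\int_x^\infty\Fb(y)\,dy=\frac{k\Fb(x)}4\,e(x)\ge\frac{e(x)}{400}.\qedhere
\]
\end{proof}


\section{Proof of Theorem~\ref{thm: upper}: optimal perturbations}\label{sec: upper}

\subsection{Preliminaries}

{\bf Notation.}
In this section $c$ and $C$ denote positive constants which depend only on the law of $Z$, and may change from line to line. Write $F=1-\Fb$, $\rho(x)=\max(x,1)$, and $a_k=\rho(b(k))$ for $k\ge2$. Since $F$ is continuous,
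\begin{equation}\label{eq: ak}
c/k\le\Fb(a_k)\le1/k .
\end{equation}

{\bf Polynomial bounds on the tail.}
The function $e$ is positive and continuous, so $e(x)/x$ is bounded above and below on all of $[1,\infty)$. The integrated tail $\int_x^\infty\Fb=e(x)\Fb(x)$ has logarithmic derivative $-1/e(x)$. Integrating, we obtain exponents $1<\alpha\le\beta$ such that
\begin{equation}\label{eq: potter}
c\,(x/y)^\beta\le\frac{\Fb(y)}{\Fb(x)}\le C\,(x/y)^\alpha\qquad(1\le x\le y).
\end{equation}
We record three consequences.

\begin{obs}\label{obs: three}
For all $K,k\ge2$,
\[
\E\max_{j\le K}Z_j-\E Z\le Ca_K,\qquad\quad 1+\sum_{j=2}^K\frac1{a_j}\le\frac{CK}{a_K},\qquad\quad\E\frac1{\rho(\max_{j\le k-1}Z_j)}\le\frac C{a_k},
\]
where the maxima are taken over $K$ and $k-1$ independent copies of $Z$, respectively.
\end{obs}
\begin{proof}
By \eqref{eq: reg} we have $\E|Z|<\infty$, and $\E\max_{j\le K}Z_j\le a_K+K\Fb(a_K)e(a_K)\le Ca_K$. Next, \eqref{eq: ak} and \eqref{eq: potter} give $a_K/a_j\le C(K/j)^{1/\alpha}$ for $2\le j\le K$. As $\alpha>1$, this yields the second bound. Finally, for $1\le x\le a_k$ they give $(k-1)\Fb(x)\ge ca_k/x$. So the last expectation equals
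\[
\int_1^\infty F(x)^{k-1}\frac{dx}{x^2}\le\frac1{a_k}+\int_1^{a_k}\exp(-ca_k/x)\frac{dx}{x^2}\le\frac C{a_k}.\qedhere
\]
\end{proof}

\subsection{Stability and rank}

Fix a vector $L$ of estimates and a scale $\sigma$. Let $I$ be the arm selected by \eqref{eq: alg}, let $p_i=\Pro(I=i)>0$, and put
\[
r_i=\E\big[1/\rho(Z_i)\ \big|\ I=i\big]\le1 .
\]

\begin{prop}\label{prop: rank}
$\sum_ir_i\le CK/a_K$, for all $L$ and $\sigma$.
\end{prop}
\begin{proof}
Order the arms by increasing estimate, breaking ties arbitrarily. By Observation~\ref{obs: three} it suffices to show that the arm $i$ in position $k\ge2$ has $r_i\le C/a_k$.

Write $a=a_k$ and $d_j=(L_i-L_j)/\sigma$, and let $d\ge0$ be the largest $d_j$. Let $P(z)$ be the product of $F(z-d_j)$ over the $k-1$ arms which precede $i$, and let $G(z)$ be the same product over the arms which follow $i$. Given $I=i$, the variable $Z_i$ has density $fPG/p_i$. The function $G$ is non-decreasing, and $G(a)>0$.

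For $z\ge a+d$ we have $P(z)\ge F(a)^{k-1}\ge(1-1/k)^{k-1}\ge\frac13$, and hence $p_i\ge\frac13G(a)\Fb(a+d)$. For $z\le a$ we have $P(z)\le F(a-d)F(z)^{k-2}$. Therefore
\begin{align*}
r_i&\le\frac1a+\frac1{p_i}\int_{-\infty}^a\frac{fPG}{\rho}\,dz\\
&\le\frac1a+\frac{3F(a-d)}{\Fb(a+d)}\int_{-\infty}^\infty\frac{fF^{k-2}}{\rho}\,dz&\why{$G\le G(a)$ on $(-\infty,a]$}\\
&\le\frac1a+\frac{F(a-d)}{\Fb(a+d)}\cdot\frac C{(k-1)a}.&\why{Observation~\ref{obs: three}}
\end{align*}
It remains to check that $F(a-d)\le Ck\,\Fb(a+d)$. If $d\le2a$, then $\Fb(a+d)\ge\Fb(3a)\ge c/k$ by \eqref{eq: ak} and \eqref{eq: potter}. If $d>2a$, then by \eqref{eq: reg} and \eqref{eq: potter},
\[
F(a-d)\le F(-d/2)\le C\Fb(d/2)\le C\Fb(3d/2)\le C\Fb(a+d).\qedhere
\]
\end{proof}

\subsection{The regret bound}

Consider the smoothed potential
\[
\Phi_\sigma(L)=\E\min_i\big(L_i-\sigma(Z_i-\E Z)\big).
\]
Let $v_i$ denote the $i$-th coordinate vector.

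\begin{lem}\label{lem: step}
For $u\ge0$ we have $\ \Phi_\sigma(L+uv_i)-\Phi_\sigma(L)\ge up_i-Cu^2p_ir_i/\sigma$.
\end{lem}
\begin{proof}
Let $\varphi(x)=\int_x^\infty f(z)/\rho(z)\,dz$. By \eqref{eq: potter} there is $D>1$ such that $\Fb(D\rho(x))\le\frac12\Fb(x)$ for all $x$. Hence $\varphi(x)\ge\Fb(x)/(2D\rho(x))$, and \eqref{eq: reg} gives $f\le C\varphi$. As $\varphi$ is non-increasing,
\[
\Fb(x+y)\ge\Fb(x)-Cy\,\varphi(x)\qquad(y\ge0).
\]
Put $Y=\max_{j\ne i}\big(Z_j+(L_i-L_j)/\sigma\big)$, so that, almost surely, $I=i$ if and only if $Z_i>Y$. Then $\E\Fb(Y)=p_i$ and $\E\varphi(Y)=p_ir_i$. The derivative of $u\mapsto\Phi_\sigma(L+uv_i)$ is $\E\Fb(Y+u/\sigma)$, which is thus at least $p_i-Cup_ir_i/\sigma$. Integrate over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
Apply Lemma~\ref{lem: step} in round $t$ with $i=I_t$ and $u=\ell_{t,i}W_t$. By \eqref{eq: W} and Proposition~\ref{prop: rank},
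\begin{equation}\label{eq: step}
\E\big[\Phi_{\sigma_t}(L_{t+1})-\Phi_{\sigma_t}(L_t)\big]\ge\E\,\ell_{t,I_t}-\frac{CK}{a_K\sigma_t}.
\end{equation}
Let $\mu=\E\max_{j\le K}Z_j-\E Z$. Directly from the definition of $\Phi$,
\[
\Phi_\sigma(0)=-\sigma\mu,\qquad\Phi_\sigma(L)\le\min_iL_i,\qquad\Phi_\sigma(L)-\Phi_{\sigma'}(L)\le(\sigma'-\sigma)\mu\quad(\sigma\le\sigma').
\]
The scales $\sigma_t=\sqrt{Kt}/a_K$ increase, so
\begin{align*}
\sum_{t=1}^T\big(\Phi_{\sigma_t}(L_{t+1})-\Phi_{\sigma_t}(L_t)\big)
&=\Phi_{\sigma_T}(L_{T+1})-\Phi_{\sigma_1}(0)+\sum_{t=2}^T\big(\Phi_{\sigma_{t-1}}(L_t)-\Phi_{\sigma_t}(L_t)\big)\\
&\le\min_iL_{T+1,i}+\sigma_T\mu .
\end{align*}
All the probabilities $p_{t,i}$ are positive, so $\E L_{T+1,i}=\E\sum_t\ell_{t,i}$ for every $i$. Summing \eqref{eq: step} and using $\mu\le Ca_K$, we conclude that the regret is at most
\[
\sigma_T\mu+\sum_{t=1}^T\frac{CK}{a_K\sigma_t}\le C\sqrt{KT}+C\sum_{t=1}^T\sqrt{\frac Kt}\le C\sqrt{KT}.\qedhere
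\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: iff}]
Plainly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm: lower}. Assume (c). The derivation of \eqref{eq: potter} did not use \eqref{eq: reg}, so monotonicity of the density gives
\[
f(x)\le\frac2x\,\Fb(x/2)\le\frac{C\Fb(x)}x
\]
for all $x$ beyond some $x_0$. On $(-\infty,x_0]$ the density is bounded and $\Fb\ge\Fb(x_0)>0$. This yields the first part of \eqref{eq: reg}. The second part follows from the assumption on the left tail, as $\Fb>0$. Theorem~\ref{thm: upper} now gives (a).
\end{proof}


\end{document}
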